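\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\kA}{\mathcal A}
\newcommand{\kL}{\mathcal L}
\newcommand{\kH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal continuity conditions for linearized stability]{Optimal continuity conditions in the principle of linearized stability for quasilinear evolution equations}
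\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the moduli of continuity of the nonlinearities for which the principle of linearized stability for quasilinear parabolic equations holds in admissible interpolation spaces. The characterization is obtained for general Banach spaces, for spaces of given martingale type and cotype, and for $L_r$. The quasilinear part needs to be defined only on the phase space, and the semilinear part may grow critically.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

According to the principle of linearized stability, an equilibrium attracts nearby solutions exponentially fast if its linearization has a negative spectral bound. For quasilinear parabolic problems
\begin{equation}\label{EE}
\dot v+A(v)v=f(v)\,,\quad t>0\,,\qquad v(0)=v^0\,,
\end{equation}
this has been proved in many settings, see e.g. \cite{PF81,Lu85,G88,L95,PSZ09}.

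Matioc and Walker \cite[Theorem 1.3]{MW20} established the principle within Amann's theory \cite{Am93}, in an arbitrary admissible interpolation space $E_\alpha$ and without maximal regularity. They assume that $A$ and $f$ are locally Lipschitz continuous on an open subset of $E_\beta$ and that $f$ maps into $E_\gamma$, where $0<\gamma\le\beta<\alpha<1$. Matioc, Schmitz, and Walker \cite[Theorem 1.3]{MSW} extended this to functions $f$ which are defined only on a smaller space $E_\xi$ and may grow critically, the critical case requiring a reiteration property of the functors. Non-isolated equilibria are treated in \cite{MW26}. In the quasilinear results of all three papers, $A$ and $f$ are at least locally Lipschitz continuous, $\beta<\alpha$, and $\gamma>0$.

The purpose of this paper is to find out how much regularity the principle really needs. We allow $\beta=\alpha$ and $\gamma=0$, and we replace Lipschitz continuity by a condition on the moduli of continuity which is both sufficient and necessary. The condition couples the modulus of $A$ with that of $f$, and it depends on the geometry of the underlying space.

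\medskip

Let $E_1\hookrightarrow E_0$ be densely embedded real or complex Banach spaces. We write $\kH(E_1,E_0)$ for the open set of those $A\in\kL(E_1,E_0)$ for which $-A$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$. For $\theta\in(0,1)$ let $E_\theta:=(E_0,E_1)_\theta$, with norm $\|\cdot\|_\theta$, where $(\cdot,\cdot)_\theta$ is any admissible interpolation functor of exponent $\theta$, see \cite[I.Section 2.11]{Am95}. We fix
\begin{equation}\label{a1}
0\le\gamma<\alpha<\xi<1\,,\qquad \nu:=\frac{1+\gamma-\alpha}{\xi-\alpha}>1\,,
\end{equation}
and an open set $O_\alpha\subset E_\alpha$, and we put $O_\theta:=O_\alpha\cap E_\theta$ for $\theta>\alpha$. Let
\begin{equation}\label{a2}
A\in C\big(O_\alpha,\kH(E_1,E_0)\big)\,,\qquad f:O_\xi\to E_\gamma\,,\qquad v_*\in O_1\,,\quad A(v_*)v_*=f(v_*)\,.
\end{equation}
We assume that
\begin{equation}\label{a3}
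f-A(\cdot)v_*:O_\xi\to E_0\ \text{ has a Fr\'echet derivative $D\in\kL(E_\xi,E_0)$ at $v_*$}
\end{equation}
and that the linearization $\bA:=-A(v_*)+D$ satisfies
\begin{equation}\label{a4}
-\omega_0:=\sup\{{\rm Re}\,\lambda\,:\,\lambda\in\sigma(\bA)\}<0\,.
\end{equation}

A \emph{modulus} is a nondecreasing concave function $m:[0,\infty)\to[0,\infty)$ with $m\not\equiv0$. Constant functions are allowed. Every modulus satisfies
\begin{equation}\label{conc}
m(y)\min\{1,x/y\}\le m(x)\,,\qquad x\ge0\,,\quad y>0\,.
\end{equation}
Let $m$ and $n$ be moduli such that, for some $c>0$,
\begin{equation}\label{a5}
\begin{aligned}
\|A(v)-A(w)\|_{\kL(E_1,E_0)}&\le c\,m(\|v-w\|_\alpha)\,,&& v,w\in O_\alpha\,,\\
\|(A(v)-A(w))v_*\|_0&\le c\,n(\|v-w\|_\xi)\,,&& v,w\in O_\xi\,,\\
\|f(v)-f(w)\|_\gamma&\le c\,N^\nu\, n(\|v-w\|_\xi/N)\,,&& v,w\in O_\xi\,,
\end{aligned}
\end{equation}
where $N:=1+\|v\|_\xi+\|w\|_\xi$. For $n(x)=x$ the last line is the usual Lipschitz condition with critical growth. For $n\equiv1$ the last two lines only say that $A(\cdot)v_*$ is bounded and that $\|f(v)\|_\gamma\le C(1+\|v\|_\xi)^\nu$.

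A Banach space $E$ has \emph{martingale type} $p$ and \emph{martingale cotype} $q$ if
\[
C^{-1}\big\|(\|d_j\|_E)_j\big\|_{L_2(\ell_q)}\le\Big\|\sum_j d_j\Big\|_{L_2(E)}\le C\big\|(\|d_j\|_E)_j\big\|_{L_2(\ell_p)}
\]
for all finite $E$-valued martingale difference sequences $(d_j)$. Every Banach space has this property with $(p,q)=(1,\infty)$. An $L_r$-space with $1<r<\infty$ has it with $p=\min\{r,2\}$ and $q=\max\{r,2\}$. If $E$ has martingale type $p$, then $E'$ has martingale cotype $p'$, the conjugate exponent. See \cite{Pi75} and \cite[Section 3.5]{HNVW} for these facts. We consider
\begin{equation}\label{pq}
(p,q)=(1,\infty)\qquad\text{or}\qquad 1<p\le2\le q<\infty\,,\quad p<q\,,
\end{equation}
and set
\[
\kappa:=\frac1p-\frac1q\in(0,1]\,,\qquad m_\kappa(x):=m(x)\,|\log x|^\kappa\,.
\]
The two decisive conditions are
\begin{equation}\label{C1}
\lim_{x\searrow0}m_\kappa(x)=0
\end{equation}
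and
\begin{equation}\label{C2}
\sup_{0<s<1/2}\ \int_s^{\min\{n(s),1/2\}} m_\kappa(x)^{q'}\,\frac{\rd x}{x|\log x|}<\infty\,.
\end{equation}

As in \cite{MW20}, a \emph{classical solution} to \eqref{EE} on $I=[0,T)$ or $I=[0,T]$ is a pointwise solution in $C(I,O_\alpha)\cap C(\dot I,E_1)\cap C^1(\dot I,E_0)$, where $\dot I:=I\setminus\{0\}$. Since no Lipschitz condition is imposed, we formulate stability for all classical solutions.

\begin{thm}[Exponential stability]\label{T1}
Assume \eqref{a1}--\eqref{a4}, \eqref{a5}, and one of the following:
\begin{itemize}
\item[(i)] $E_0$ has martingale type $p$ and martingale cotype $q$ as in \eqref{pq}, and \eqref{C1}--\eqref{C2} hold;
\item[(ii)] $A(v_*)$ has maximal $L_2$-regularity on bounded intervals.
\end{itemize}
Then for every $\omega\in(0,\omega_0)$ there are $\ve_0>0$ and $M\ge1$ such that every classical solution $v$ to \eqref{EE} with $\|v^0-v_*\|_\alpha\le\ve_0$ satisfies
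\begin{equation}\label{stable}
\|v(t)-v_*\|_\alpha+t^{\xi-\alpha}\|v(t)-v_*\|_\xi\le Me^{-\omega t}\|v^0-v_*\|_\alpha\,,\qquad t\in\dot I\,.
\end{equation}
\end{thm}

The main case is (i). Case (ii) is included because it covers Hilbert spaces, which correspond to $\kappa=0$ (see \cite{Do93}). Global existence follows from purely local regularity assumptions, which may degenerate at $v_*$.

\begin{cor}[Global existence]\label{Cor}
In the situation of Theorem~\ref{T1} let $U=O_\xi$ or $U=O_\xi\setminus\{v_*\}$. Suppose that $(A,f):U\to\kL(E_1,E_0)\times E_0$ is locally Lipschitz continuous, or that it is locally H\"older continuous and $E_1$ embeds compactly in $E_0$. Then, for small $\ve_0$, every classical solution with $\|v^0-v_*\|_\alpha\le\ve_0$ extends to a classical solution which is global or, in the case $U\ne O_\xi$, possibly converges to $v_*$ in $E_\xi$ in finite time. Such a solution exists for each $v^0\in E_1$ with $\|v^0-v_*\|_\alpha\le\ve_0$.
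\end{cor}

The next theorem shows that no pair of moduli can be added to those in Theorem~\ref{T1}\,(i), even for equations which are smooth away from the equilibrium.

\begin{thm}[Optimality]\label{T2}
Let $(p,q)$ be as in \eqref{pq}, and let $m,n$ be moduli violating \eqref{C1} or \eqref{C2}. Consider the real Banach space $E_0=\ell_q\times\ell_p$, with $c_0$ in place of $\ell_\infty$, which has martingale type $p$ and martingale cotype $q$. There are a compactly and densely embedded space $E_1$ and a continuous map $(A,f):E_0\to\kH(E_1,E_0)\times E_0$, of class $C^\infty$ on $E_0\setminus\{0\}$, such that \eqref{a1}--\eqref{a4} and \eqref{a5} hold with $v_*=0$, $\gamma=0$, and arbitrary $0<\alpha<\xi<1$, but $v_*$ is not asymptotically stable in $E_\alpha$. More precisely:
\begin{itemize}
\item[(a)] If \eqref{C1} fails, there are global classical solutions $v_k$ with $\|v_k(0)\|_1\to0$ as $k\to\infty$, each of which is unbounded in $E_0$.
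\item[(b)] If \eqref{C1} holds and \eqref{C2} fails, there are nonzero $2\pi$-periodic classical solutions $v_k$ with $\sup_t\|v_k(t)\|_\theta\to0$ as $k\to\infty$ for every $\theta<1$.
\end{itemize}
\end{thm}

\begin{rem}\label{R1}
(i) Theorem~\ref{T1} and Corollary~\ref{Cor} contain \cite[Theorem 1.3]{MW20} and \cite[Theorem 1.3]{MSW}. Indeed, take for $O_\alpha$ a small ball around $v_*$, choose $m(x)=x$, $n\equiv1$, and $(p,q)=(1,\infty)$, and apply our results to the local solutions provided in those papers. In the first case any $\xi\in(\alpha,1)$ will do. In the second, the condition $\alpha\ge\alpha_{\rm crit}$ of \cite{MSW} says that the growth exponent of $f$ is at most $\nu$. Our proofs use no reiteration property.

(ii) Let $1<r<\infty$ and $r\ne2$. Since $\ell_r$ and $\ell_2$ are complemented in $L_r(0,1)$, this space is isomorphic to $\ell_r\times\ell_2\times L_r(0,1)$. Adding the equation $\dot w+w=0$ on the third factor transfers the failure of stability in Theorem~\ref{T2} to $L_r(0,1)$. Hence \eqref{C1}--\eqref{C2}, with $\kappa=|1/2-1/r|$ and $q'=\min\{2,r'\}$, is the exact criterion for the single space $E_0=L_r(0,1)$.

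(iii) If $n(x)=x^\vartheta$ with $\vartheta\in(0,1]$, then \eqref{C1} implies \eqref{C2}. If $n\equiv1$, then \eqref{C2} implies \eqref{C1}. In these two extreme cases the exact requirements on $m$ are therefore:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
E_0& n(x)=x^\vartheta& n\equiv1\\ \hline
\text{arbitrary}& m(x)|\log x|\to0&\displaystyle\int_0^{1/2}\frac{m(x)}x\,\rd x<\infty\\
L_r\,,\ r\ne2& m(x)|\log x|^{|1/2-1/r|}\to0&\displaystyle\int_0^{1/2}\frac{m_{|1/2-1/r|}(x)^{\min\{2,r'\}}}{x|\log x|}\,\rd x<\infty
\end{array}
\]
For example, a modulus behaving like $|\log x|^{-\kappa}(\log|\log x|)^{-b}$ near zero suffices in the first column exactly for $b>0$, and in the second exactly for $b>1/q'$.

(iv) We do not address local solvability for $v^0\in E_\alpha\setminus E_1$. For results of this kind see \cite{Am93,MW20,MRW25}.
\end{rem}

Theorem~\ref{T1} and Corollary~\ref{Cor} are proved in Section~\ref{Sec:2}, and Theorem~\ref{T2} in Section~\ref{Sec:3}. Section~\ref{Sec:4} contains an application in a critical Besov space.

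\section{Proof of Theorem~\ref{T1} and Corollary~\ref{Cor}}\label{Sec:2}

The theory of evolution operators used in \cite{MW20} requires H\"older continuity in time, which is not available here. We decompose with respect to the time frequency instead. On one dyadic frequency band every analytic semigroup has maximal regularity, a fact which underlies the Besov space theory of Amann \cite{Am97}. The interaction of different bands is treated in the spirit of Bony's paraproduct \cite{Bo81}.

We complexify real spaces when taking Fourier transforms. Fix an even $\psi\in C^\infty(\R)$ with $\psi=1$ on $[-1,1]$ and support in $[-3/2,3/2]$. For $j\in\mathbb Z$ let $S_j$ be the Fourier multiplier with symbol $\psi(2^{-j}\cdot)$. Put $\Delta_{-1}:=0$, $\Delta_0:=S_0$, and $\Delta_j:=S_j-S_{j-1}$ for $j\ge1$. Then $\wt\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$ satisfies $\wt\Delta_j\Delta_j=\Delta_j$ for $j\in\N=\{0,1,\dots\}$.

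For $|a|<1$ let $L_{2,a}(E):=L_2(\R,|t|^a\rd t;E)$. By a lemma of Stein \cite{St57}, the kernel $\big|1-|t/s|^{a/2}\big|/|t-s|$ defines a bounded operator on $L_2(\R)$. This has the following consequence.
\begin{itemize}
\item[(S)] A convolution which is bounded between two vector-valued $L_2$-spaces, and whose kernel has norm at most $C/|t|$, is also bounded between the corresponding $L_{2,a}$-spaces. In particular, convolutions with kernels of norm at most $C2^j(1+4^jt^2)^{-1}$ are bounded on these spaces uniformly in $j$.
\end{itemize}
The next lemma is a weighted form of known Littlewood--Paley inequalities, cf. \cite{Xu98}.

\begin{lem}\label{L1}
Let $E$ have martingale type $p$ and martingale cotype $q$, and let $\|\cdot\|$ be the norm of $L_{2,a}(E)$, where $|a|<1$. Then, for all $h\in L_{2,a}(E)$ and all finite $J\subset\N$,
\[
\big\|(\|\Delta_jh\|)_{j\in\N}\big\|_{\ell_q}\le C\|h\|\,,\qquad \Big\|\sum_{j\in J}\Delta_jh\Big\|\le C\big\|(\|\Delta_jh\|)_{j\in J}\big\|_{\ell_p}\,.
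\]
\end{lem}

\begin{proof}
For $q=\infty$ the first inequality is contained in (S). Let $q<\infty$, and let $\mathbb E_j^\theta$ be the conditional expectation with respect to the intervals $\theta+2^{-j}[k,k+1)$, $k\in\mathbb Z$. By martingale cotype, $h\mapsto(\mathbb E_j^\theta h-\mathbb E_{j-1}^\theta h)_{j\ge1}$ is bounded from $L_2(\R,E)$ to $L_2(\R,\ell_q(E))$, uniformly in $\theta$. Since
\[
\int_0^1\mathbb E_j^\theta h\,\rd\theta=K_j*h\,,\qquad K_j(t):=2^j(1-2^j|t|)_+\,,
\]
the same holds for $h\mapsto((K_j-K_{j-1})*h)_{j\ge1}$. As $\sum_jK_j(t)\le C/|t|$, property (S) and Minkowski's inequality (recall $q\ge2$) give
\[
\big\|(\|(K_j-K_{j-1})*h\|)_{j\ge1}\big\|_{\ell_q}\le C\|h\|\,.
\]
The Fourier transform of $K_j-K_{j-1}$ at $2^{j+1}y$ equals $y^{-2}\sin^4y$, and $1/4\le|y|\le3/4$ on the support of the symbol of $\Delta_j$. So, for $j\ge1$, the function $\Delta_jh$ is the convolution of $(K_j-K_{j-1})*h$ with an $L_1$-normalized dilate of a fixed Schwartz function. Now (S) yields the first inequality.

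The second follows from the first, applied in the norming space $L_{2,-a}(E')$ with exponent $p'$, because $\langle\Delta_jh,\varphi\rangle=\langle\Delta_jh,\wt\Delta_j\varphi\rangle$.
\end{proof}

We call a function \emph{strict} on a compact interval $I$ if it belongs to $C(I,E_1)\cap C^1(I,E_0)$. For $l\in\N$ we set
\[
\delta_l:=2^{-2^l}\,,\qquad \osc_l h:=\sup_{|t-s|\le\delta_l}\|h(t)-h(s)\|\,.
\]
With a number $0<\ve\le(\kappa/4)^2$ and a sequence $(\ve_l)$ in $[0,\ve]$ we associate the weights
\begin{equation}\label{w}
w_l:=\exp\Big(-\ve^{-1/2}\sum_{i<l}\ve_i^{q'}\Big)\,,\qquad l\in\N\,.
\end{equation}
They satisfy
\begin{equation}\label{w2}
w_0=1\,,\qquad w_l\le w_k\le2^{\kappa(l-k)/2}w_l\quad(k\le l)\,,\qquad 2^{-\kappa l}+\delta_l^{\,b}\le C_b\,w_l\quad(b>0)\,.
\end{equation}
The following estimate is the core of the proof.

\begin{lem}\label{L2}
Let $E_0$ have martingale type $p$ and martingale cotype $q$ as in \eqref{pq}, and let $K\ge1$ and $\mu\in(1/2,1)$. There are $\ve_*,C>0$ such that the following holds for $0<\ve\le\ve_*$ and every sequence $(\ve_l)$ in $[0,\ve]$.

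Let $-\kA\in\kH(E_1,E_0)$ with $\|(\lambda-\kA)^{-1}\|_{\kL(E_0)}\le K/(1+|\lambda|)$ for ${\rm Re}\,\lambda\ge0$, and equip $E_1$ with the norm $\|\kA\cdot\|_0$. Let $B\in C([0,1],\kL(E_1,E_0))$, let $z$ be strict on $[0,1]$ and zero near $0$, and put $g:=\dot z-\kA z-Bz$. If
\[
\|B\|_\infty\le K\ve\,,\quad \osc_lB\le K2^{-\kappa l}\ve_l\,,\quad \|g\|_\infty\le\Gamma\,,\quad\osc_lg\le\Gamma w_l\qquad(l\in\N)\,,
\]
then
\[
\Big\|\int_s^tBz\,\rd\tau\Big\|_0\le C\ve^{1/4}\,\Gamma\,(t-s)^\mu\,,\qquad0\le s\le t\le1\,.
\]
\end{lem}

\begin{proof}
Extend $B$ by its boundary values, and extend $z$ and $g$ by zero for $t<0$. For $t\ge1$ put $g(t):=(2-t)_+g(1)$ and let $z$ solve $\dot z=(\kA+B(1))z+g$. For small $\ve$ the operator $\kA+B(1)$ generates an exponentially stable analytic semigroup. Hence $z\in C(\R,E_1)\cap C^1(\R,E_0)$ decays exponentially and solves $\dot z-\kA z=Bz+g$ on $\R$. By \eqref{w2}, the bounds on $g$ persist up to a constant factor.

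Fix $t_0\in\R$, and let $\|\cdot\|$ denote the $L_2$-norm with weight $|t-t_0|^{1-2\mu}$. It is taken with values in $E_1$ for $z$ and in $E_0$ for $Bz$ and $g$. Lemma~\ref{L1} applies to both spaces since they are isometric. No constant $C$ below depends on $t_0$ or $\ve$. Put $j_l:=2^l-1$, $I_l:=[j_l,j_{l+1})\cap\N$, and
\[
Q_l(h):=\big\|(\|\Delta_jh\|)_{j\ge j_l}\big\|_{\ell_q}\,,\qquad y_k:=\big\|(\|\Delta_jz\|)_{j\in I_k}\big\|_{\ell_q}\,,\qquad z_k:=\sum_{j\in I_k}\Delta_jz\,.
\]
Since $I_k$ has $2^k$ elements, Lemma~\ref{L1} and H\"older's inequality give
\begin{equation}\label{zk}
Q_l(z)\le C\|z\|<\infty\,,\qquad\|z_k\|\le C2^{\kappa k}y_k\,.
\end{equation}

\noindent\emph{The resolvent.} We have $\Delta_jz=M_j*\Delta_j(Bz+g)$, where the Fourier transform of $M_j$ is the symbol of $\wt\Delta_j$ times $(\ri\tau-\kA)^{-1}$. For $k\le2$, the $k$th derivative of $(\ri\tau-\kA)^{-1}$ is bounded by $C(1+|\tau|)^{-k}$ in $\kL(E_0,E_1)$. Thus $\|M_j(t)\|_{\kL(E_0,E_1)}\le C2^j(1+4^jt^2)^{-1}$, and (S) gives $Q_l(z)\le CQ_l(Bz)+CQ_l(g)$.

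Since $g$ is supported in $[0,2]$, we have $\|g\|\le C\Gamma$ and $\|g-g(\cdot-\tau)\|\le C(1+|\tau|/\delta_l)\Gamma w_l$. Therefore $\|g-S_{j_l-2}\,g\|\le C\Gamma w_l$. As $\Delta_jS_{j_l-2}=0$ for $j\ge j_l\ge1$, Lemma~\ref{L1} yields $Q_l(g)\le C\Gamma w_l$ for all $l\in\N$. Consequently,
\begin{equation}\label{Q1}
Q_l(z)\le CQ_l(Bz)+C\Gamma w_l\,.
\end{equation}

\noindent\emph{The product.} The functions $B_l:=S_{j_l-3}B$ satisfy
\[
\|B_l\|_\infty\le C\ve\,,\qquad\|B-B_l\|_\infty\le C2^{-\kappa l}\ve_l\,.
\]
A comparison of Fourier supports shows that
\begin{equation}\label{supp}
\Delta_j(B_l\Delta_iz)=0\qquad\text{if }\ |i-j|\ge3\ \text{ and }\ \max\{i,j\}\ge j_l\,.
\end{equation}
Writing $Bz=B_lz+(B-B_l)z$, we obtain from \eqref{Q1}, \eqref{supp}, and Lemma~\ref{L1} that
\[
Q_l(z)\le C\ve\,Q_{l-1}(z)+C2^{-\kappa l}\|z\|+C\Gamma w_l\,,\qquad l\ge1\,.
\]
For small $\ve$, induction and \eqref{w2} show that $X:=\sup_lQ_l(z)/w_l$ is finite.

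To bound $X$ we use the finer decomposition
\[
Bz=\sum_{k\ge0}\Big(B_{\max\{k,l\}}z_k+(B-B_{\max\{k,l\}})z_k\Big)\,,
\]
which converges uniformly. By \eqref{supp}, the first summands together contribute at most $C\ve\sum_{|i-j|\le2}\|\Delta_iz\|$ to $\|\Delta_j(Bz)\|$ when $j\ge j_l$. To each of the second summands we apply Lemma~\ref{L1} and \eqref{zk}. This gives
\begin{equation}\label{Q2}
Q_l(Bz)\le C\ve\sum_{k\le l}2^{-\kappa(l-k)}Q_k(z)+C\sum_{k>l}\ve_ky_k\,.
\end{equation}
The first term is at most $C\ve Xw_l$ by \eqref{w2}. For the second, split the indices $k>l$ into the intervals
\[
G_i:=\{k>l\,:\,e^{-i-1}w_l<w_k\le e^{-i}w_l\}\,,\qquad i\in\N\,.
\]
By \eqref{w} we have $\sum_{k\in G_i}\ve_k^{q'}\le\ve^{1/2}+\ve^{q'}\le2\ve^{1/2}$. If $G_i\neq\emptyset$, the $\ell_q$-norm of $(y_k)_{k\in G_i}$ is at most $Q_{\min G_i}(z)\le Xe^{-i}w_l$. Since $1\le q'\le2$, H\"older's inequality on each $G_i$ turns \eqref{Q2} into
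\[
Q_l(Bz)\le C\ve^{1/4}Xw_l\,.
\]
For small $\ve$ we infer from \eqref{Q1} that $X\le C\Gamma$, and hence $\|\Delta_j(Bz)\|\le C\ve^{1/4}\Gamma$ for all $j$.

\smallskip
\noindent\emph{Conclusion.} From $\Delta_j=\wt\Delta_j\Delta_j$ and the Cauchy--Schwarz inequality we get
\[
\|\Delta_j(Bz)(t_0)\|_0\le C2^{j(1-\mu)}\|\Delta_j(Bz)\|\le C2^{j(1-\mu)}\ve^{1/4}\Gamma\,.
\]
Here $t_0\in\R$ is arbitrary. For $j\ge1$, the function $\Delta_j(Bz)$ has a primitive bounded by $C2^{-j}\|\Delta_j(Bz)\|_\infty$, because its frequencies are of size $2^j$. It remains to observe that $\sum_j2^{j(1-\mu)}\min\{t-s,2^{-j}\}\le C(t-s)^\mu$.
\end{proof}

From now on the assumptions of Theorem~\ref{T1} are in force. Since $D$ is of lower order, $-\bA\in\kH(E_1,E_0)$. Given $0<\omega<\omega_1<\omega_0$, by \eqref{a4} and interpolation we may fix $T_0\ge1$ with
\begin{equation}\label{T0}
\|e^{T_0\bA}\|_{\kL(E_\alpha)}\le\tfrac12e^{-\omega_1T_0}\,.
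\end{equation}
Constants may depend on $T_0$. For $\vartheta,\theta\in[0,1]$ and $0<t\le T_0$ we have, in the norm of $\kL(E_\vartheta,E_\theta)$,
\begin{equation}\label{sg}
\begin{gathered}
\|\bA e^{t\bA}\|\le Ct^{\vartheta-\theta-1}\,,\\
\|e^{t\bA}\|\le Ct^{\vartheta-\theta}\quad(\vartheta\le\theta)\,,\qquad\|e^{t\bA}-1\|\le Ct^{\vartheta-\theta}\quad(\theta<\vartheta)\,.
\end{gathered}
\end{equation}
The first bound follows from $E_\vartheta\hookrightarrow(E_0,E_1)_{\vartheta,\infty}$ and $\|x\|_\theta\le C\|x\|_0^{1-\theta}\|x\|_1^\theta$. The others follow by integrating it, or by interpolation if $\vartheta=\theta$.

Fix $\max\{\xi,1/2\}<\zeta<\mu<1$, put $\rho:=\zeta-\xi$, and define
\[
\tn u_T:=\max_{\theta\in\{\alpha,\xi\}}\ \sup_{0<t/2\le s<t\le T}t^{\theta-\alpha}\Big(\|u(t)\|_\theta+\Big(\frac t{t-s}\Big)^\rho\|u(t)-u(s)\|_\theta\Big)\,.
\]

\begin{prop}\label{P1}
There are $\ve,C>0$ with the following property. Let $T\le T_0$, let $B\in C([0,T],\kL(E_1,E_0))$ with $\|B\|_\infty\le\ve$, and let $z$ be strict on $[0,T]$ with $z(0)=0$. Suppose that $g:=\dot z-\bA z-Bz$ satisfies $\|g(t)\|_0\le\Gamma t^{\alpha-1}$. In case {\rm(i)} suppose also that, for some sequence $(\ve_l)$ in $[0,\ve]$ and the weights \eqref{w},
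\begin{equation}\label{mod}
\|B(t)-B(s)\|_{\kL(E_1,E_0)}\le2^{-\kappa l}\ve_l\,,\qquad\|g(t)-g(s)\|_0\le\Gamma t^{\alpha-1}w_l
\end{equation}
whenever $0<t-s\le\delta_lt$. Then $\tn z_T\le C\Gamma$.
\end{prop}

\begin{proof}
Since $h:=Bz+g$ is bounded in $E_0$, the number
\[
H:=\sup_{0\le s<t\le T}t^{\mu-\alpha}(t-s)^{-\mu}\Big\|\int_s^th\,\rd\tau\Big\|_0
\]
is finite. Integration by parts gives
\[
z(t)-e^{(t-s)\bA}z(s)=e^{(t-s)\bA}\int_s^th\,\rd\tau-\int_s^t\bA e^{(t-\tau)\bA}\Big(\int_\tau^th\,\rd\tau'\Big)\rd\tau\,.
\]
By \eqref{sg}, the $E_\theta$-norm of the right-hand side is at most $CHt^{\alpha-\mu}(t-s)^{\mu-\theta}$ for $\theta\in\{0,\alpha,\xi,\zeta\}$. Taking $s=0$ we get $\|z(t)\|_\theta\le CHt^{\alpha-\theta}$. Estimating $(e^{(t-s)\bA}-1)z(s)$ in terms of $\|z(s)\|_\zeta$, we then obtain
\begin{equation}\label{zH}
\|z(t)\|_\theta+\Big(\frac t{t-s}\Big)^\rho\|z(t)-z(s)\|_\theta\le CHt^{\alpha-\theta}\,,\qquad \frac t2\le s<t\,,\quad\theta\in\{0,\alpha,\xi\}\,.
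\end{equation}
It thus suffices to show $H\le C\Gamma$. We claim that, with $C$ independent of the small number $\ve$,
\begin{equation}\label{claim}
\Big\|\int_s^tBz\,\rd\tau\Big\|_0\le C\ve^{1/4}(\Gamma+H)\,t^{\alpha-\mu}(t-s)^\mu\,,\qquad\frac t2\le s<t\le T\,.
\end{equation}
Fix $t$ and a smooth function $\chi$ with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/2,\infty)$.

In case (i), the function $Z(\tau):=\chi(\tau)z(t\tau)$ solves $\dot Z=\kA Z+\wt BZ+G$ on $[0,1]$, where
\[
\kA:=t\bA-1\,,\qquad\wt B(\tau):=tB\big(t\max\{\tau,1/4\}\big)\,,\qquad G:=t\chi\,g(t\,\cdot)+(\chi+\chi')\,z(t\,\cdot)\,.
\]
By \eqref{a4}, the resolvent bound of Lemma~\ref{L2} and the inequality $t\|x\|_1\le C\|\kA x\|_0$ hold uniformly in $t$. Subdividing time increments into four parts, we see from \eqref{mod} that $\wt B$ satisfies the hypotheses of that lemma with a fixed $K$. In the same way, \eqref{w2}, \eqref{mod}, and \eqref{zH} show that $G$ satisfies them with $C(\Gamma+H)t^\alpha$ in place of $\Gamma$. Lemma~\ref{L2} now gives \eqref{claim}.

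In case (ii), $-\bA$ has maximal $L_r$-regularity on $(0,T_0)$ for $r:=1/(1-\mu)$, since this property is independent of $r\in(1,\infty)$ and stable under lower order perturbations \cite{Do93}. The function $Z:=\chi(\cdot/t)z$ satisfies $\|\dot Z-\bA Z-BZ\|_0\le C(\Gamma+H)t^{\alpha-1}$ on $(0,t)$. For small $\ve$ it follows that $\|Z\|_{L_r((0,t),E_1)}\le C(\Gamma+H)t^{\alpha-\mu}$, and H\"older's inequality gives \eqref{claim}.

Summation over the intervals $[2^{-k-1}t,2^{-k}t]\cap[s,t]$ extends \eqref{claim} to all $0\le s<t$. Moreover, $\|\int_s^tg\,\rd\tau\|_0\le C\Gamma t^{\alpha-1}(t-s)$. Hence $H\le C\Gamma+C\ve^{1/4}(\Gamma+H)$, and the assertion follows for small $\ve$.
\end{proof}

We keep this $\ve$ fixed and turn to the nonlinear problem.

\begin{proof}[Proof of Theorem~\ref{T1}]
The proof has four steps.

\smallskip
\noindent\emph{Reformulation:} If $v$ solves \eqref{EE}, then $u:=v-v_*$ solves
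\[
\dot u=\bA u+B(t)u+F(u)\,,\qquad u(0)=u^0:=v^0-v_*\,,
\]
where $B(t):=A(v_*)-A(v(t))$ and $F(x):=f(v_*+x)-A(v_*+x)v_*-Dx$. If $\gamma=0$, put $F_1:=0$. Otherwise put
\[
F_1(x):=(1-\chi_0(x))f(v_*+x)\,,\qquad\chi_0(x):=\min\{1,(2-\|x\|_\xi)_+\}\,.
\]
Let $F_0:=F-F_1$ and $\nu_0:=(1-\alpha)/(\xi-\alpha)>1$. Then
\begin{equation}\label{F}
\|F_1(x)\|_\gamma\le C\|x\|_\xi^\nu\,,\qquad\|F_0(x)-F_0(y)\|_0\le CN^{\nu_0}n(\|x-y\|_\xi/N)
\end{equation}
for $x,y\in O_\xi-v_*$ and all $N\ge1+\|v_*+x\|_\xi+\|v_*+y\|_\xi$. The first bound is immediate from \eqref{a5}. For the second, let $d:=\|x-y\|_\xi\le N$. By \eqref{conc}, the quantity $Nn(d/N)$ is nondecreasing in $N$ and dominates $d+n(d)$ up to a constant. By \eqref{a5}, the increments of $D$, $A(v_*+\cdot)v_*$, and $\chi_0f(v_*+\cdot)$ are at most $C(d+n(d))$. This settles the case $\gamma>0$. If $\gamma=0$, then $\nu=\nu_0$, and the increment of $f$ is estimated directly by \eqref{a5}.

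From \eqref{a3} and \eqref{F} we obtain, for every $\eta>0$,
\begin{equation}\label{F2}
\|F_0(x)\|_0\le\eta\|x\|_\xi+C_\eta\|x\|_\xi^{\nu_0}\,.
\end{equation}

\noindent\emph{Comparison with the linearized flow:} Let $u$ be a strict solution on $[0,T]$, with $T\le T_0$ and $\tn u_T\le R\le1/2$. We write $o(1)$ for quantities which tend to zero as $R\to0$, uniformly in $u$ and $T$. We shall prove
\begin{equation}\label{key}
\tn{u-e^{t\bA}u^0}_T\le o(1)R\,.
\end{equation}
The function $F_1(u)$ is bounded in $E_\gamma$. It is continuous in $E_0$, because $f(v)=\dot v+A(v)v$ is. Hence
\[
y(t):=e^{t\bA}u^0+y_1(t)\,,\qquad y_1(t):=\int_0^te^{(t-\tau)\bA}F_1(u(\tau))\,\rd\tau\,,
\]
is strict, see \cite[Section 4.3]{L95}. If $\gamma=0$, then $y_1=0$. If $\gamma>0$, then $\|F_1(u(t))\|_\gamma\le CR^\nu t^{\alpha-\gamma-1}$. In this case \eqref{sg} gives, for $t/2\le s<t$,
\begin{align*}
\|y_1(t)\|_\theta&\le CR^\nu t^{\alpha-\theta}\,,&&\theta\in\{\alpha,\xi,1\}\,,\\
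\|y_1(t)-y_1(s)\|_\theta&\le CR^\nu t^{\alpha-1}(t-s)^{1-\theta}\,,&&\theta\in\{\alpha,\xi\}\,,\\
\|y_1(t)-y_1(s)\|_1&\le CR^\nu t^{\alpha-1-\gamma/2}(t-s)^{\gamma/2}\,.
\end{align*}
For the second line, write the increment as $(e^{(t-s)\bA}-1)y_1(s)$ plus the integral over $(s,t)$. For the third, use that $\|e^{(t-\tau)\bA}-e^{(s-\tau)\bA}\|_{\kL(E_\gamma,E_1)}\le C(t-s)^{\gamma/2}(s-\tau)^{\gamma/2-1}$. Since $\|u^0\|_\alpha\le R$, we conclude in both cases that, for some fixed $b>0$,
\begin{equation}\label{y}
\tn{y_1}_T\le CR^\nu\,,\qquad\|y(t)\|_1+\Big(\frac t{t-s}\Big)^b\|y(t)-y(s)\|_1\le CRt^{\alpha-1}\,.
\end{equation}

The difference $z:=u-y$ satisfies $z(0)=0$ and $\dot z=\bA z+Bz+g$ with $g:=By+F_0(u)$. The continuity of $A$ and \eqref{F2} yield
\begin{equation}\label{small}
\|B\|_\infty=o(1)\,,\qquad\|F_0(u(t))\|_0\le\eta_0Rt^{\alpha-1}\quad\text{with }\ \eta_0=o(1)\,.
\end{equation}
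Thus $\|g(t)\|_0\le o(1)Rt^{\alpha-1}$. In case (ii), \eqref{key} now follows from Proposition~\ref{P1} and \eqref{y}. In case (i) we must still check \eqref{mod} with $\Gamma=o(1)R$.

\smallskip
\noindent\emph{Verification of \eqref{mod}:} Put $\sigma_l:=\delta_l^\rho$, so that $\sigma_{l+1}=\sigma_l^2$, and let $0<t-s\le\delta_lt$. Then $\|u(t)-u(s)\|_\alpha\le R\sigma_l$. So the first inequality in \eqref{mod} holds with
\[
\ve_l:=c\,2^{\kappa l}m(R\sigma_l)\le C\,m_\kappa(R\sigma_l)\,,
\]
and $\sup_l\ve_l=o(1)$ by \eqref{C1}. By \eqref{w2}, \eqref{y}, and \eqref{small}, the increment of $By$ is at most $o(1)Rt^{\alpha-1}w_l$. From \eqref{small} and \eqref{F} with $N=Ct^{\alpha-\xi}$ we get
\begin{equation}\label{incr}
\|F_0(u(t))-F_0(u(s))\|_0\le Ct^{\alpha-1}\min\{\eta_0R,n_l\}\,,\qquad n_l:=n(R\sigma_l)\,.
\end{equation}
To compare this with $w_l$, we split $\sum_{i<l}\ve_i^{q'}$ into three parts.
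\begin{itemize}
\item If $\sigma_i\ge R$, then $2^i\le C|\log R|$ and $\ve_i\le c\,2^{\kappa i}m(R)$. These terms sum to at most $Cm_\kappa(R)^{q'}\le C$.
\item Let $\sigma_i<R$ and $\sigma_i\le n_l$. For all such $i<l$ except the smallest, the interval $[\sigma_i,\sigma_{i-1}]$ lies in $[\sigma_l,\min\{n(\sigma_l),1/2\}]$. On it we have $\ve_i\le Cm_\kappa$, and it has measure $\log2$ with respect to $\rd x/(x|\log x|)$. By \eqref{C2} these terms sum to at most $C$.
\item There are at most $1+\log_2\max\{1,R/n_l\}$ indices with $n_l<\sigma_i<R$, and each contributes $o(1)$.
\end{itemize}
Since $\ve$ is fixed, \eqref{w} gives $w_l^{-1}\le C\max\{1,R/n_l\}^{1/2}$ for small $R$. Using $\min\{\eta_0R,n_l\}\le(\eta_0Rn_l)^{1/2}$ when $n_l<R$, we find
\[
\min\{\eta_0R,n_l\}\le C\eta_0^{1/2}R\,w_l\,.
\]
In view of \eqref{incr}, this proves \eqref{mod} with $\Gamma=o(1)R$, and hence \eqref{key}.

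\smallskip
\noindent\emph{Iteration:} By \eqref{sg} there is $K_0\ge1$ with $\tn{e^{t\bA}x}_{T_0}\le K_0\|x\|_\alpha$. Choose $R_0>0$ such that the factor $o(1)$ in \eqref{key} is at most $e^{-\omega_1T_0}/(4K_0)$ for $R\le R_0$. Let $u$ be a strict solution on $[0,T]$, $T\le T_0$, and let $2K_0\|u^0\|_\alpha<R\le R_0$.

Since $u\in C^{1-\xi}([0,T],E_\xi)$ and $\rho<1-\xi$, the function $\tau\mapsto\tn u_\tau$ is continuous and tends to $\|u^0\|_\alpha<R$ as $\tau\to0$. By \eqref{key}, the inequality $\tn u_\tau\le R$ implies $\tn u_\tau\le3R/4$. Hence $\tn u_T\le R$. Letting $R\searrow2K_0\|u^0\|_\alpha$ and using \eqref{T0} and \eqref{key}, we arrive at
\begin{equation}\label{step}
\tn u_T\le2K_0\|u^0\|_\alpha\,,\qquad\|u(T_0)\|_\alpha\le e^{-\omega_1T_0}\|u^0\|_\alpha\quad\text{if }T=T_0\,.
\end{equation}

Iterating \eqref{step} gives $\|u(t)\|_\alpha\le Ce^{-\omega_1t}\|u^0\|_\alpha$ for strict solutions on intervals of any length, provided $\|u^0\|_\alpha$ is small. Applying \eqref{step} with initial time $\max\{t-1,0\}$ gives the same bound for $\min\{t,1\}^{\xi-\alpha}\|u(t)\|_\xi$. As $\omega<\omega_1$, this proves \eqref{stable} for strict solutions. Finally, a classical solution is strict on compact subintervals of $\dot I$. We apply the result to $v(s+\cdot)$ and let $s\searrow0$.
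\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
We use the classical linear theory, see \cite[Chapter II]{Am95} and \cite[Section 6.1]{L95}. If $\kA:[0,T]\to\kH(E_1,E_0)$ and $g:[0,T]\to E_0$ are H\"older continuous and $x\in E_1$, then $\dot y+\kA y=g$, $y(0)=x$, has a unique strict solution. Its norm in $C([0,T],E_1)\cap C^1([0,T],E_0)$ is controlled by $\|x\|_1$, the H\"older norms, the resolvent bounds, and an upper bound for $T$. If $x=0$, then also $\|y(t)\|_\xi\le Ct^{1-\xi}\|g\|_\infty$.

Let $x\in U\cap E_1$, and let $\vartheta\in(0,1]$ be a H\"older exponent of $(A,f)$ near $x$. Let $\mathcal V_T$ be the set of all $w:[0,T]\to E_\xi$ with $w(0)=x$ and $\|w(t)-w(s)\|_\xi\le|t-s|^\rho$. For small $T$ and $w\in\mathcal V_T$, let $\mathcal Tw$ be the strict solution for $(\kA,g)=(A(w),f(w))$. These functions are uniformly bounded in $C([0,T],E_1)\cap C^{1-\xi}([0,T],E_\xi)$. Hence $\mathcal T$ maps $\mathcal V_T$ into itself for small $T$. Moreover,
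\[
\|\mathcal Tw-\mathcal T\wt w\|_{C([0,T],E_\xi)}\le CT^{1-\xi}\|w-\wt w\|^\vartheta_{C([0,T],E_\xi)}\,.
\]
In the Lipschitz case Banach's fixed point theorem applies. In the compact case Schauder's theorem applies, by Arzel\`a--Ascoli. Together with the constant solution $v_*$, this gives a strict local solution for every initial value in $O_1$.

Now choose $\ve_0$ so small that $\ov\bB_{E_\alpha}(v_*,M\ve_0)\subset O_\alpha$ and $2K_0M\ve_0<R_0$. By Zorn's lemma, a classical solution with $\|v^0-v_*\|_\alpha\le\ve_0$ has a maximal extension $v$. By local solvability its interval has the form $[0,T)$. Suppose $T<\infty$. By \eqref{stable} and \eqref{step}, $v$ is uniformly H\"older continuous in $E_\xi$ near $T$ and has a limit in $O_\xi$. If this limit lies in $U$, then $A(v)$ and $f(v)$ are H\"older continuous on some interval $[T',T]$. The linear theory then extends $v$ as a strict solution to $[T',T]$, contradicting maximality.
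\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Sec:3}

We construct rotating waves which have much larger norm in $E_1$ than the forcing needed to sustain them. A small quasilinear feedback can then supply that forcing. Coupling two different sequence norms through a lacunary multiplier is an idea taken from the counterexamples to maximal regularity of Kalton and Lancien \cite{KL00}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Constants $C$ do not depend on the index $k$ below.

\smallskip
\noindent\emph{The linearization:} The elements of $E_0=\ell_q\times\ell_p$ are pairs $v=(x,y)$ of complex sequences indexed by $\N$, and we regard $E_0$ as a real space with norm $\|x\|_{\ell_q}+\|y\|_{\ell_p}$. Let
\[
A_0(x,y):=\big(2^jx_j,\,2^j(y_j-x_j)\big)_j\,,\qquad E_1:=\{v\in E_0:A_0v\in E_0\}\,,\qquad\|v\|_1:=\|A_0v\|_0\,.
\]
The inverse $(x,y)\mapsto(2^{-j}x_j,2^{-j}(x_j+y_j))_j$ is compact, and
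\[
e^{-tA_0}(x,y)=\big(e^{-2^jt}x_j,\ e^{-2^jt}(y_j+2^jt\,x_j)\big)_j\,.
\]
The sum $\sum_j|2^jte^{-2^jt}|$ is bounded for $|\arg t|\le\pi/4$, and finite sequences are dense. So this is a strongly continuous analytic semigroup. Its norm is at most $C(1+t)e^{-t}$ for $t\ge0$. Thus $A_0\in\kH(E_1,E_0)$, and $-A_0$ has a negative spectral bound.

Let $e_j$ be the unit sequences and $b_k:=(0,e_k)$, so that $A_0b_k=2^kb_k$. For a finite set $\emptyset\ne J\subset\N$ and $\vartheta\in\R$ define $\varphi_J(\vartheta)\in E_1$ and $\Lambda_J(\vartheta)\in E_1'$ by
\begin{align*}
\varphi_J(\vartheta)&:=\sum_{j\in J}2^{-j}e^{\ri2^j\vartheta}\big((1+\ri)e_j,e_j\big)\,,\\
\Lambda_J(\vartheta)(x,y)&:=|J|^{1/p-1}\,{\rm Re}\sum_{j\in J}\ri\, e^{-\ri2^j\vartheta}\,2^j(y_j-x_j)\,.
\end{align*}
A direct computation and H\"older's inequality give
\begin{equation}\label{wave}
\begin{gathered}
\varphi_J'+A_0\varphi_J=2\ri\sum_{j\in J}e^{\ri2^j\vartheta}(e_j,0)\,,\qquad\Lambda_J(\vartheta)\varphi_J(\vartheta)=|J|^{1/p}\,,\\
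\|\Lambda_J(\vartheta)\|\le1\,,\qquad\|\Lambda_J'(\vartheta)\|\le2^{\max J}\,.
\end{gathered}
\end{equation}

\noindent\emph{From periodic functions to nonlinearities:} Let $|v|^2:=\sum_j(4^{-j}|x_j|^2+|y_j|^2)$, which defines a continuous Hilbert norm on $E_0$. Choose $\chi\in C^\infty(\R,[0,1])$ with $\chi=0$ on $(-\infty,3/4]$ and $\chi=1$ on $[4/5,\infty)$. Given numbers $r_k>0$, put
\[
\chi_k(v):=\chi(|y_k|/|v|)\,\chi(|y_k|/r_k)\,,\qquad\chi_k(0):=0\,.
\]
These functions are smooth and have Lipschitz constants at most $C/r_k$. Their supports avoid $0$. They are pairwise disjoint since $2(3/4)^2>1$, and locally finite in $E_0\setminus\{0\}$ since $y_k\to0$ for each $v$.

Let $P_k$ be smooth $2\pi$-periodic functions with values in a Banach space. Suppose that $\|P_k\|_\infty\to0$ and that, for some modulus $\wt m$,
\begin{equation}\label{lift}
\|P_k\|_\infty\le C\wt m(r_k)\,,\qquad\|P_k(\vartheta)-P_k(\vartheta')\|\le C\wt m(r_k|\vartheta-\vartheta'|)\,.
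\end{equation}
Then $P(v):=\sum_k\chi_k(v)P_k(\arg y_k)$ is continuous on $E_0$, smooth on $E_0\setminus\{0\}$, and zero at $0$. Moreover,
\begin{equation}\label{lift2}
\|P(v)-P(w)\|\le C\wt m(\|v-w\|_0)\,.
\end{equation}
Indeed, at most two summands contribute to the difference, so it is enough to consider the $k$th. If $|v-w|\ge r_k/4$, use the first bound in \eqref{lift}. Otherwise, if $v$ or $w$ lies in the support of $\chi_k$, the two arguments differ by at most $C|v-w|/r_k$ modulo $2\pi$. The increment is then at most $C\wt m(r_k)|v-w|/r_k+C\wt m(C|v-w|)$. In both cases \eqref{conc} gives \eqref{lift2}.

We shall apply this construction to functions $B_k$ with values in $\kL(E_1,E_0)$ and $\wt m=m$, and to functions $f_k$ with values in $E_0$ and $\wt m=n$. This produces maps $B$ and $f$, and we set $A:=A_0-B$. After discarding finitely many $k$, the map $A$ takes values in the open set $\kH(E_1,E_0)$. If $\|f(v)\|_0=o(\|v\|_0)$ as $v\to0$, then \eqref{a1}--\eqref{a4} and \eqref{a5} hold with $v_*=0$, $\gamma=0$, $O_\alpha=E_\alpha$, and $\bA=-A_0$.

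\smallskip
\noindent\emph{Proof of} (a): Since \eqref{C1} fails and $m$ is nondecreasing, there are integers $L_k\ge2k+2$ such that $r_k:=2^{-L_k}$ satisfies $L_k^{-\kappa}\le Cm(r_k^3)$. With $J:=[L_k,2L_k)\cap\N$ put
\[
\Phi_k(\vartheta):=e^{\ri\vartheta}b_k+2^k\varphi_J(\vartheta)\,,\qquad H_k:=\Phi_k+\Phi_k'+A_0\Phi_k\,.
\]
Let $f_k:=0$ and
\[
B_k(\vartheta)w:=2^{-k}L_k^{-1/p}\big(\Lambda_J(\vartheta)w\big)H_k(\vartheta)\,.
\]
By \eqref{wave} we have $B_k\Phi_k=H_k$ and $\|H_k\|_0+r_k^2\|H_k'\|_0\le C2^kL_k^{1/q}$. Hence
\[
\|B_k\|_\infty+r_k^2\|B_k'\|_\infty\le CL_k^{-\kappa}\le Cm(r_k^3)\,.
\]
This shows that $\|B_k\|_\infty\to0$, and \eqref{conc} with $y=r_k^3$ gives \eqref{lift}.

Set $v_k(t):=r_ke^t\Phi_k(t)$ for $t\ge0$. Its coordinate $y_k$ equals $r_ke^te^{\ri t}$, and $2^k|\varphi_J|\le2^{k+1-L_k}\le3/4$. Therefore $\chi_k(v_k(t))=1$ and $B(v_k(t))=B_k(t)$. It follows that
\[
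\dot v_k+A_0v_k=r_ke^tH_k(t)=B(v_k)v_k\,,
\]
so $v_k$ solves \eqref{EE}. Finally, $\|v_k(t)\|_0\ge r_ke^t$ and $\|v_k(0)\|_1\le C2^{k-L_k}L_k\to0$.

\smallskip
\noindent\emph{Proof of} (b): Recall that $\delta_i=2^{-2^i}$. The numbers $\beta_i:=2^{\kappa i}m(\delta_i)$ are bounded by \eqref{C1}. On $[\delta_{i+1},\delta_i]$ we have $m_\kappa\le C\beta_i$, and this interval has measure $\log2$ with respect to $\rd x/(x|\log x|)$. Since \eqref{C2} fails, the sums of $\beta_i^{q'}$ over $\{i:s\le\delta_i\le n(s)\}$ are unbounded in $s$. Given $k\ge1$, we can therefore find integers $k+10\le i_0<i_1$ with
\[
\delta_{i_0}\le n(\delta_{i_1})
\]
for which $\|(\beta_i)\|_{\ell_{q'}}$ is as large as we wish. Here and below, $i$ ranges over $i_0<i\le i_1$.

Put $c_i:=m(\delta_i)-m(\delta_{i+1})\ge0$ and $J_i:=[2^{i-3},2^{i-2})\cap\N$. Since $2^{\kappa i}c_i=\beta_i-2^{-\kappa}\beta_{i+1}$, we have
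\[
\Sigma:=\big\|(|J_i|^\kappa c_i)\big\|_{\ell_{q'}}\ge8^{-\kappa}(1-2^{-\kappa})\|(\beta_i)\|_{\ell_{q'}}-C\,.
\]
We choose $i_0,i_1$ such that $\Sigma\ge k2^{k+1}$. Next choose $d_i\ge0$ with $\|(d_i)\|_{\ell_q}=1$ and $\sum_i|J_i|^\kappa c_id_i=\Sigma$. Set
\[
r_k:=k\delta_{i_0}\,,\qquad\Psi:=\sum_id_i|J_i|^{-1/q}\varphi_{J_i}\,,\qquad\Lambda:=\sum_ic_i\Lambda_{J_i}\,.
\]
The sets $J_i$ are disjoint and do not contain $k$. Hence $\Lambda(\vartheta)\Psi(\vartheta)=\Sigma$, and $\Lambda(\vartheta)$ annihilates $e^{\ri\vartheta}b_k$. Define
\[
f_k:=\delta_{i_0}(\Psi'+A_0\Psi)\,,\qquad B_k(\vartheta)w:=\frac k\Sigma\,\big(\Lambda(\vartheta)w\big)\,(\ri+2^k)e^{\ri\vartheta}b_k\,.
\]

To check \eqref{lift}, note that $\delta_{i-1}\le r_k$, so that
\begin{equation}\label{freq}
2^{\max J_i}\le\frac1{\delta_{i-2}}=\frac{\delta_{i-2}\delta_{i-1}}{\delta_i}\le\delta_{i-2}\,\frac{r_k}{\delta_i}\,.
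\end{equation}
By \eqref{wave} and \eqref{freq},
\[
\|f_k\|_\infty=2\delta_{i_0}\le2n(\delta_{i_1})\,,\qquad\|f_k'\|_\infty\le2n(\delta_{i_1})\,r_k/\delta_{i_1}\,.
\]
Thus \eqref{conc} gives \eqref{lift} for $f_k$ with $\wt m=n$. Furthermore, $\|\Lambda\|_\infty\le\sum_ic_i\le m(r_k)$. With $d:=r_k|\vartheta-\vartheta'|$, we deduce from \eqref{wave}, \eqref{freq}, and \eqref{conc} that
\[
\|\Lambda(\vartheta)-\Lambda(\vartheta')\|\le2\sum_{\delta_i\le d}c_i+\sum_{\delta_i>d}\delta_{i-2}\,m(\delta_i)\frac d{\delta_i}\le3m(d)\,.
\]
As $k|\ri+2^k|\le\Sigma$, this gives \eqref{lift} for $B_k$ with $\wt m=m$. Also $\|B_k\|_\infty\le m(r_k)\to0$ and $\|f_k\|_\infty\to0$. On the support of $\chi_k$ we have $\|f(v)\|_0\le2r_k/k\le3|v|/k$. Each of these supports has positive distance from $0$, so $\|f(v)\|_0=o(\|v\|_0)$.

Now let $v_k(t):=r_ke^{\ri t}b_k+\delta_{i_0}\Psi(t)$. Since $|\Psi|\le3/4$, we have $\chi_k(v_k(t))=1$, and therefore
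\[
\dot v_k+A_0v_k=r_k(\ri+2^k)e^{\ri t}b_k+f_k(t)=B(v_k)v_k+f(v_k)\,.
\]
So $v_k$ is a nonzero $2\pi$-periodic solution to \eqref{EE}. For $\theta<1$, the interpolation inequality applied to each component gives $\|\Psi\|_\theta\le C\sum_j2^{-j(1-\theta)}$. Hence $\|v_k(t)\|_\theta\le C2^kr_k\to0$.
\end{proof}

\section{An example}\label{Sec:4}

We close with a problem whose quasilinear part requires the full regularity of the phase space.

\begin{exmp}[{\bf Gradient dependent diffusion in a critical space}]
On the torus $\bT^d$ consider
\begin{equation}\label{PE}
\p_tv=\sum_{i,j=1}^da_{ij}(v,\nabla v)\,\p_i\p_jv+g(v,\nabla v)\,,\quad t>0\,,\qquad v(0)=v^0\,.
\end{equation}
Let $a_{ij}$ and $g$ be continuous on $\R^{1+d}$, with $(a_{ij})$ symmetric and positive definite. Suppose that $g(0,0)=0$ and that $g$ is differentiable at $(0,0)$ with $\omega_0:=-\p_vg(0,0)>0$. Given $r\in(d,\infty)$, put
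\[
E_0:=L_r(\bT^d)\,,\quad E_1:=W_r^2(\bT^d)\,,\quad E_\theta:=(E_0,E_1)_{\theta,1}=B^{2\theta}_{r,1}(\bT^d)\,,\quad2\alpha:=1+\frac dr\,.
\]
The space $E_\alpha$ embeds in $C^1(\bT^d)$, whereas no $E_\beta$ with $\beta<\alpha$ does. In general, the results of \cite{MW20,MSW} therefore do not apply in $E_\alpha$, even for smooth coefficients.

Let $O_\alpha$ be the open unit ball of $E_\alpha$, and set $A(v):=-\sum a_{ij}(v,\nabla v)\p_i\p_j$ and $f(v):=g(v,\nabla v)$. Elliptic operators with continuous coefficients belong to $\kH(E_1,E_0)$ and have maximal regularity, see \cite[Chapter 6]{PS16}. By the embedding in $C^1(\bT^d)$, conditions \eqref{a1}--\eqref{a3} and \eqref{a5} hold with $v_*=0$, $\gamma=0$, $m\equiv n\equiv1$, and any $\xi\in(\alpha,1)$. The linearization has constant coefficients and compact resolvent, and Fourier series show that its spectral bound is $-\omega_0$. Theorem~\ref{T1}\,(ii) and Corollary~\ref{Cor} give the following.

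\begin{thm}[Exponential stability]
For every $\omega\in(0,\omega_0)$ there are $\ve_0>0$ and $M\ge1$ such that each classical solution to \eqref{PE} with $\|v^0\|_{B^{1+d/r}_{r,1}}\le\ve_0$ satisfies
\[
\|v(t)\|_{B^{1+d/r}_{r,1}}\le Me^{-\omega t}\|v^0\|_{B^{1+d/r}_{r,1}}
\]
on its interval of existence. If $a_{ij}$ and $g$ are locally H\"older continuous, then each such solution extends to a global one, and one exists for every $v^0\in W_r^2(\bT^d)$ in this ball.
\end{thm}
\end{exmp}

\end{document}
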